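\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\B{\mathfrak{B}}
\newcommand\ev[2]{\langle#1,#2\rangle}

\begin{document}

\title[Gaussian decay and Hermite coefficients]{Time-frequency Gaussian decay and Hermite coefficients: a proof by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neyt, Toft, and Vindas characterized nearly optimal Gaussian decay of a function on $\R^d$ and its Fourier transform, uniform or coordinate-wise, by the decay of its Hermite coefficients. We derive their theorem from one inequality, which follows from Mehler's formula and Pringsheim's theorem on power series with non-negative coefficients. The inequality also gives the optimal exponential rate in every dimension. With one application of the maximum modulus principle on a strip, it yields their weighted characterization as well.
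\end{abstract}

\maketitle

\section{Introduction}

Hardy's uncertainty principle \cite{Hardy} says that if a function $f$ and its Fourier transform
\[ \widehat f(\xi) = (2\pi)^{-\frac d2} \int_{\R^d} f(x) e^{-i\ev{x}{\xi}}\,dx \]
are both $O(e^{-\frac12|x|^2})$, then $f$ is a multiple of $e^{-\frac12|x|^2}$. If polynomial factors are allowed in the bounds, one gets the finite linear combinations of the Hermite functions
\[ h_\alpha(x) = (-1)^{|\alpha|}\pi^{-\frac d4}(2^{|\alpha|}\alpha!)^{-\frac12} e^{\frac12|x|^2}\partial^\alpha e^{-|x|^2}, \qquad \alpha\in\N^d = \{0,1,\ldots\}^d . \]
Bonami, Demange, and Jaming \cite{BDJ} showed that it is enough here to impose the bounds one coordinate at a time.

Neyt, Toft, and Vindas determined what happens when larger factors are allowed, first on the line \cite{NTV1} and then on $\R^d$ \cite{NTV2}. This note gives short proofs of the two main theorems of \cite{NTV2}. To state them, fix a real symmetric positive definite $d\times d$ matrix $A$, and define the skewed Hermite coefficients of $f\in L^2(\R^d)$ by
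\[ H_A(f,\alpha) = (\det A)^{\frac14}\int_{\R^d} f(x)\,h_\alpha(A^{1/2}x)\,dx . \]
We abbreviate $H = H_I$. Pointwise bounds on $L^2$-functions are meant almost everywhere. The constants hidden in $\lesssim$ may depend on $f$ and on parameters such as $\lambda$ and $r$, but not on the variables $x,\xi,z,\alpha$.

\begin{theorem}[{\cite[Theorem 1.2]{NTV2}}]
\label{t:main}
For $f\in L^2(\R^d)$, each of the following conditions implies the other two.
\begin{itemize}
\item[$(i)$] For all $\lambda>0$ and $1\le j\le d$,
\[ |f(x)|\lesssim e^{-(\frac12-\lambda)(A^{1/2}x)_j^2} \quad\text{and}\quad |\widehat f(\xi)|\lesssim e^{-(\frac12-\lambda)(A^{-1/2}\xi)_j^2}. \]
\item[$(ii)$] For all $\lambda>0$,
\[ |f(x)|\lesssim e^{-(\frac12-\lambda)\ev{Ax}{x}} \quad\text{and}\quad |\widehat f(\xi)|\lesssim e^{-(\frac12-\lambda)\ev{A^{-1}\xi}{\xi}}. \]
\item[$(iii)$] For all $r>0$, $|H_A(f,\alpha)|\lesssim e^{-r|\alpha|}$.
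\end{itemize}
\end{theorem}

In \cite{NTV2}, the coordinates in $(i)$ are written as $\ev{Ax}{A^{-1/2}e_j}$ and $\ev{A^{-1}\xi}{A^{1/2}e_j}$.

The second theorem involves a \emph{weight function}, that is, a non-decreasing unbounded $\omega:[0,\infty)\to[0,\infty)$. Put $\varphi(u)=\omega(e^u)$ and $\varphi^*(v)=\sup_{u\ge0}[uv-\varphi(u)]$. The value $\varphi^*(v)=\infty$ is allowed, with $e^{-\infty}=0$.

\begin{theorem}[{\cite[Theorem 1.3]{NTV2}}]
\label{t:weighted}
Suppose that the weight function $\omega$ satisfies
\begin{equation}
\label{eq:beta}
\int_t^\infty\frac{\omega(u)}{u^3}\,du = O\Big(\frac{\omega(t)}{t^2}\Big),\qquad t\to\infty .
\end{equation}
Then, for $f\in L^2(\R^d)$, the bounds
\begin{equation}
\label{eq:wdecay}
|f(x)|\lesssim e^{-\frac12\ev{Ax}{x}+\lambda\omega(|x|)} \quad\text{and}\quad |\widehat f(\xi)|\lesssim e^{-\frac12\ev{A^{-1}\xi}{\xi}+\lambda\omega(|\xi|)}
\end{equation}
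hold for some $\lambda>0$ (for all $\lambda>0$) exactly when
\begin{equation}
\label{eq:wcoeff}
|H_A(f,\alpha)|\lesssim\sqrt{\alpha!}\,e^{-\frac1r\varphi^*(r|\alpha|)}
\end{equation}
holds for some $r>0$ (for all $r>0$).
\end{theorem}

The statement in \cite{NTV2} also assumes that $\varphi$ is convex. We shall not need this.

The earlier proofs follow the route opened by Vemuri \cite{Vemuri}, who applied the Phragm\'en-Lindel\"of principle on suitably chosen sectors to the Bargmann transform and found the sharp decay of the Hermite coefficients for $d=1$. Garg and Thangavelu passed to higher dimensions through the Hankel transform \cite{GT1}, and also by integrating out $d-1$ variables against Hermite functions \cite[Theorem 4.7]{GT2}. Combined with Vemuri's theorem, the latter reduction already gives $(ii)\Rightarrow(iii)$. In \cite{NTV2}, the sector argument is carried out on complex lines. Theorem \ref{t:weighted} requires there, in addition, a weighted Phragm\'en-Lindel\"of theorem built from Poisson integrals \cite{NTV1} and Kellogg's inequality for homogeneous polynomials \cite{Kellogg}. Achar, Chaurasia, and Manna \cite{ACM} have recently refined the estimates with the same tools.

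We start instead from the following inequality. For $t\in[0,\infty)^d$, set
\[ Q_t(x)=\frac12\sum_{j=1}^d\frac{t_j^2-1}{t_j^2+1}\,x_j^2=\sum_{j=1}^d\Big(\frac12-\frac1{1+t_j^2}\Big)x_j^2 . \]

\begin{proposition}
\label{p:key}
For every $f\in L^2(\R^d)$ and $t\in(0,\infty)^d$,
\begin{equation}
\label{eq:key}
\sum_{\alpha\in\N^d}|H(f,\alpha)|^2\,t^\alpha\le\frac{\|fe^{Q_t}\|_{L^1}\,\|\widehat fe^{Q_t}\|_{L^1}}{\prod_{j=1}^d\sqrt{\pi(1+t_j^2)}} .
\end{equation}
\end{proposition}

When all $t_j<1$, this is Mehler's formula at the imaginary parameter $it$, followed by the triangle inequality. It persists for larger $t$ because the series has non-negative coefficients, so that it can only stop converging at a singularity on the positive axis. Theorem \ref{t:main} follows in a few lines. Its proof uses no Bargmann transform, no maximum principle of any kind, and no reduction to one variable.

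For Theorem \ref{t:weighted}, inequality \eqref{eq:key} shows that the Bargmann transform of $f$ has order less than $2$. We then observe that every point of $\C^d$ lies on a holomorphic image of a strip whose edges are mapped into $\R^d$ and $i\R^d$, where the required bound is immediate. The maximum modulus principle on this strip replaces both the weighted Phragm\'en-Lindel\"of theorem and Kellogg's inequality. We do not pursue the explicit weight-dependent constants of \cite{NTV2}, nor its results on coordinate-wise weighted decay.

Several ingredients have precedents. Analytic continuation in the parameter of a Gaussian goes back to one of Hardy's proofs \cite{Hardy}, and Hedenmalm \cite{Hedenmalm} proved Beurling's uncertainty principle by continuing an expression that is quadratic in $f$. The series in \eqref{eq:key}, with equal $t_j$, is computed for a particular Gaussian in \cite[Example 4.1]{GT1}, and Hermite coefficients are studied under an integrability condition on $f(x)\widehat f(\xi)$ in \cite{GT3}. The proof of $(iii)\Rightarrow(ii)$ is the standard one, see \cite{Vemuri,GT1}. The translation of Theorem \ref{t:weighted} into a growth estimate for the Bargmann transform comes from \cite{NTV1,NTV2}. What we have not found elsewhere are inequality \eqref{eq:key} and the use of the strips just described.

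Section \ref{sec:prelim} collects classical facts on Hermite functions and weights. Proposition \ref{p:key} and Theorem \ref{t:main} are proved in Section \ref{sec:gauss}, and Theorem \ref{t:weighted} in Section \ref{sec:weighted}.

\section{Hermite functions and weight functions}
\label{sec:prelim}

\subsection{Hermite functions}
The $h_\alpha$ are real-valued, form an orthonormal basis of $L^2(\R^d)$, and satisfy $\widehat h_\alpha=(-i)^{|\alpha|}h_\alpha$. Hence
\begin{equation}
\label{eq:eigen}
H(\widehat f,\alpha)=(-i)^{|\alpha|}H(f,\alpha).
\end{equation}
Mehler's formula \cite[18.18.28]{DLMF} states that, for $w\in\C^d$ with all $|w_j|<1$,
\begin{equation}
\label{eq:mehler}
\sum_{\alpha}w^\alpha h_\alpha(x)h_\alpha(\xi)=\prod_{j=1}^d\frac1{\sqrt{\pi(1-w_j^2)}}\exp\Big(\frac{4w_jx_j\xi_j-(1+w_j^2)(x_j^2+\xi_j^2)}{2(1-w_j^2)}\Big).
\end{equation}
The series converges pointwise and, by orthonormality, in $L^2(\R^{2d})$.

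The matrix $A$ is removed by a change of variables. If $g(x)=(\det A)^{-\frac14}f(A^{-1/2}x)$, then
\begin{equation}
\label{eq:change}
\widehat g(\xi)=(\det A)^{\frac14}\widehat f(A^{1/2}\xi)\quad\text{and}\quad H(g,\alpha)=H_A(f,\alpha).
\end{equation}
Nothing else from this section is needed for Theorem \ref{t:main}.

For Theorem \ref{t:weighted} we use two more classical identities. The Bargmann transform \cite{Bargmann} of $f\in L^2(\R^d)$ is the entire function
\[ \B f(z)=\sum_\alpha H(f,\alpha)\frac{z^\alpha}{\sqrt{\alpha!}},\qquad z\in\C^d . \]
At real points, its integral representation reads
\begin{equation}
\label{eq:bargmann}
\B f(x)=\pi^{-\frac d4}\int_{\R^d}f(u)\,e^{\frac12|u|^2}e^{-|u-x/\sqrt2|^2}\,du,\qquad x\in\R^d .
\end{equation}
The Laplace-type integral for the Hermite polynomials \cite[\S18.10]{DLMF} gives
\begin{equation}
\label{eq:laplace}
h_\alpha(x)=\pi^{-\frac{3d}4}e^{-\frac12|x|^2}\int_{\R^d}\frac{(\sqrt2\,(x+iy))^\alpha}{\sqrt{\alpha!}}\,e^{-|y|^2}\,dy,\qquad x\in\R^d .
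\end{equation}

\subsection{Weight functions}
Substituting $R=e^u$ in the definition of $\varphi^*$, we get
\begin{equation}
\label{eq:young}
e^{-\frac1r\varphi^*(rn)}=\inf_{R\ge1}R^{-n}e^{\frac1r\omega(R)},\qquad n\in\N,\ r>0 .
\end{equation}
Condition \eqref{eq:beta} enters only through the next lemma. Its first part is a well-known self-improvement property of such conditions, cf.\ \cite{BS}.

\begin{lemma}
\label{l:weight}
If a weight function $\omega\ge1$ satisfies \eqref{eq:beta}, there are $L\ge1$ and $p\in[1,2)$ with
\begin{equation}
\label{eq:power}
\omega(st)\le Ls^p\omega(t),\qquad s\ge1,\ t\ge0 .
\end{equation}
Consequently, $\omega(t)\lesssim1+t^p$ and, for each $\lambda>0$,
\begin{equation}
\label{eq:average}
\int_{\R^d}e^{\lambda\omega(1+3|x|+3|y|)-|y|^2}\,dy\lesssim e^{49L\lambda\omega(|x|)} .
\end{equation}
\end{lemma}

\begin{proof}
Let $W(t)=\int_t^\infty\omega(u)u^{-3}du$. The function $t^2W(t)=\int_1^\infty\omega(tu)u^{-3}du$ is non-decreasing, so \eqref{eq:beta} and $\omega\ge1$ provide $K\ge1$ such that
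\[ \tfrac12\omega(t)\le t^2W(t)\le K\omega(t),\qquad t>0 . \]
The right-hand inequality says that $tW'(t)\le-W(t)/K$ almost everywhere. Thus the locally absolutely continuous function $t^{1/K}W(t)$ is non-increasing, and
\[ \omega(st)\le2s^2t^2W(st)\le2s^{2-\frac1K}t^2W(t)\le2Ks^{2-\frac1K}\omega(t). \]
This proves \eqref{eq:power}, the case $t=0$ being trivial, and $t=1$ gives the power bound on $\omega$. Finally, $1+3|x|+3|y|\le7\max\{1,|x|,|y|\}$, whence
\[ \omega(1+3|x|+3|y|)\le49L\,[\omega(1)+\omega(|x|)+\omega(|y|)] . \]
As $p<2$, integration in $y$ yields \eqref{eq:average}.
\end{proof}

\section{Uniform and coordinate-wise Gaussian time-frequency decay}
\label{sec:gauss}

We first deduce Theorem \ref{t:main} from inequality \eqref{eq:key}, and then prove the inequality.

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{eq:change}, we may take $A=I$. The implication $(ii)\Rightarrow(i)$ is clear, since it suffices to consider $\lambda<\frac12$.

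$(i)\Rightarrow(iii)$. Fix $T>1$ and an index $j$. Let $t_j=T$ and $t_k=1$ for $k\ne j$. Then $Q_t(x)=(\frac12-2\lambda)x_j^2$, where $2\lambda=(1+T^2)^{-1}<\frac12$. Using $(i)$ with this $\lambda$ for a coordinate of $x$ of largest modulus, we find
\[ \big(|f(x)|+|\widehat f(x)|\big)e^{Q_t(x)}\lesssim e^{-\lambda\max_kx_k^2}, \]
which is integrable. So \eqref{eq:key} gives $|H(f,\alpha)|^2\lesssim T^{-\alpha_j}$ for every $j$. Since $\max_j\alpha_j\ge|\alpha|/d$, the choice $T=e^{2dr}$ proves $(iii)$.

$(iii)\Rightarrow(ii)$. For $0<w<1$, the Cauchy-Schwarz inequality and \eqref{eq:mehler} with $\xi=x$ give
\[ \Big(\sum_\alpha|H(f,\alpha)h_\alpha(x)|\Big)^2\le\sum_\alpha|H(f,\alpha)|^2w^{-|\alpha|}\cdot\sum_\alpha w^{|\alpha|}h_\alpha(x)^2\lesssim e^{-\frac{1-w}{1+w}|x|^2}. \]
The left-hand side dominates $|f(x)|^2$ and, by \eqref{eq:eigen}, also $|\widehat f(x)|^2$. As $w$ can be arbitrarily small, $(ii)$ follows.
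\end{proof}

\begin{remark}
Suppose that the bounds in $(ii)$ hold for a single $\lambda\in(0,\frac12)$. After the reduction to $A=I$, the right-hand side of \eqref{eq:key} is finite for $t=(T,\ldots,T)$ whenever $(1+T^2)^{-1}>\lambda$. Therefore
\[ |H_A(f,\alpha)|\lesssim h^{|\alpha|}\qquad\text{for all } h>\Big(\frac{\lambda}{1-\lambda}\Big)^{\frac14}. \]
For $d=1$, this is Vemuri's optimal threshold \cite{Vemuri}. Tensor products with Gaussians show that it is optimal for every $d$. The thresholds obtained through Kellogg's inequality are $d(2\lambda)^{1/4}$ in \cite[Proposition 3.1]{NTV2} and $d(\lambda/(1-\lambda))^{1/4}$ in \cite[Section 3]{ACM}.
\end{remark}

\subsection{Proof of Proposition \ref{p:key}}
We may assume that $fe^{Q_t}$ and $\widehat fe^{Q_t}$ are integrable. Putting $w=ist$ in the right-hand side of \eqref{eq:mehler}, we obtain the kernel
\[ M_s(x,\xi)=\prod_{j=1}^d\frac1{\sqrt{\pi(1+s^2t_j^2)}}\exp\Big(\frac{(s^2t_j^2-1)(x_j^2+\xi_j^2)+4ist_jx_j\xi_j}{2(1+s^2t_j^2)}\Big), \]
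which is holomorphic in $s$ near the real axis. Consider
\[ J(s)=\iint_{\R^{2d}}M_s(x,\xi)\,\overline{f(x)}\,\widehat f(\xi)\,dx\,d\xi . \]

For $s\in[0,1)$, the real part of the exponent in $M_s$ is the quadratic form $Q_{st}(x)+Q_{st}(\xi)$. Subtracting it from $Q_t(x)+Q_t(\xi)$ leaves a positive definite form. Positive definiteness is an open condition, so each point of $[0,1)$ has a complex neighborhood on which $|M_s(x,\xi)|\le Ce^{Q_t(x)+Q_t(\xi)}$. By dominated convergence, $J$ is holomorphic near $[0,1)$. Moreover,
\begin{equation}
\label{eq:Jbound}
|J(s)|\le\frac{\|fe^{Q_t}\|_{L^1}\,\|\widehat fe^{Q_t}\|_{L^1}}{\prod_{j=1}^d\sqrt{\pi(1+s^2t_j^2)}},\qquad0\le s<1 .
\end{equation}

For small $|s|$, we integrate the $L^2$-convergent series \eqref{eq:mehler} term by term. By \eqref{eq:eigen},
\[ J(s)=\sum_\alpha(ist)^\alpha\,\overline{H(f,\alpha)}\,H(\widehat f,\alpha)=\sum_{n=0}^\infty b_ns^n,\qquad b_n=\sum_{|\alpha|=n}|H(f,\alpha)|^2t^\alpha\ge0 . \]
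The radius of convergence $\varrho>0$ of this series is at least $1$. This is Pringsheim's theorem \cite[\S7.21]{Titchmarsh}, whose proof we recall. If $\varrho<1$, the series equals $J$ on $[0,\varrho)$ by analyticity. Differentiating $k$ times and letting $s\uparrow\varrho$ gives $J^{(k)}(\varrho)/k!=\sum_{n\ge k}\binom nkb_n\varrho^{n-k}$, by monotone convergence. As all terms are non-negative, for small $\varepsilon>0$ we get
\[ \sum_{n=0}^\infty b_n(\varrho+\varepsilon)^n=\sum_{k=0}^\infty\frac{J^{(k)}(\varrho)}{k!}\,\varepsilon^k<\infty, \]
contrary to the definition of $\varrho$.

Hence $J(s)=\sum_nb_ns^n$ on all of $[0,1)$. Letting $s\uparrow1$ in \eqref{eq:Jbound} proves \eqref{eq:key}. \qed

\section{Weighted time-frequency decay}
\label{sec:weighted}

Replacing $\omega$ by $\omega+1$ preserves \eqref{eq:beta} and changes only the hidden constants in \eqref{eq:wdecay} and \eqref{eq:wcoeff}. We therefore assume that $\omega\ge1$, and fix $L$ and $p$ as in Lemma \ref{l:weight}. By \eqref{eq:power}, the substitution \eqref{eq:change} and its inverse multiply $\lambda$ by at most a fixed factor, so we may also assume that $A=I$. Both versions of Theorem \ref{t:weighted} are then contained in the following statement.

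\begin{proposition}
\label{p:weighted}
There is $c>0$, depending only on $\omega$ and $d$, such that for $A=I$ and $f\in L^2(\R^d)$:
\begin{itemize}
\item[$(i)$] if \eqref{eq:wdecay} holds for a given $\lambda>0$, then \eqref{eq:wcoeff} holds with $r=c/\lambda$;
\item[$(ii)$] if \eqref{eq:wcoeff} holds for a given $r>0$, then \eqref{eq:wdecay} holds with $\lambda=49L/r$.
\end{itemize}
\end{proposition}

\subsection{The maximum principle on a strip}
The next lemma carries a bound from $\R^d\cup i\R^d$ to $\C^d$. The damping factor in its proof is the usual one of Phragm\'en and Lindel\"of for a strip.

\begin{lemma}
\label{l:strip}
Let $p\le\rho<q<2$ and $\kappa=8L/\cos(q\pi/4)$. Let $F$ be entire on $\C^d$ with $|F(z)|\le Ce^{C|z|^\rho}$ for some $C>0$. If $M,\mu>0$ and
\[ |F(z)|\le Me^{\mu\omega(|z|)},\qquad z\in\R^d\cup i\R^d, \]
then $|F(z)|\le Me^{\kappa\mu\omega(|z|)}$ for all $z\in\C^d$.
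\end{lemma}

\begin{proof}
Fix $z=x+iy\in\C^d$. On the strip of all $\zeta=\sigma+i\tau$ with $|\tau|\le\pi/4$, define
\[ \gamma(\zeta)=e^{\zeta+\frac{i\pi}4}\,\frac{x+y}{\sqrt2}+e^{-\zeta-\frac{i\pi}4}\,\frac{x-y}{\sqrt2}. \]
Then $\gamma(0)=z$ and $|\gamma(\zeta)|\le2e^{|\sigma|}|z|$. The lower edge of the strip is mapped into $\R^d$ and the upper edge into $i\R^d$. Put $B=\kappa\mu\omega(|z|)>0$ and
\[ \Phi(\zeta)=F(\gamma(\zeta))\,e^{-B\cosh(q\zeta)} . \]
Since $\operatorname{Re}\cosh(q\zeta)=\cosh(q\sigma)\cos(q\tau)$, the choice of $\kappa$ and \eqref{eq:power} give
\[ B\operatorname{Re}\cosh(q\zeta)\ge4L\mu\,\omega(|z|)\,e^{q|\sigma|}\ge\mu\,\omega(|\gamma(\zeta)|) \]
throughout the strip. Thus $|\Phi|\le M$ on both edges. As $q>\rho$, the first inequality also shows that $\Phi(\zeta)\to0$ as $|\sigma|\to\infty$, uniformly in $\tau$. The maximum modulus principle now gives $|F(z)|e^{-B}=|\Phi(0)|\le M$.
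\end{proof}

\subsection{Proof of Proposition \ref{p:weighted}}
$(i)$ We check the hypotheses of Lemma \ref{l:strip} for $F=\B f$. By \eqref{eq:bargmann} and \eqref{eq:average},
\[ |F(x)|\lesssim\int_{\R^d}e^{\lambda\omega(|x|+|y|)-|y|^2}\,dy\lesssim e^{49L\lambda\omega(|x|)},\qquad x\in\R^d . \]
The same bound holds for $F(-ix)$, which equals $\B\widehat f(x)$ by \eqref{eq:eigen}.

To bound the order of $F$, let $t=(T,\ldots,T)$ with $T\ge1$, so that $Q_t(x)\le\frac12(1-T^{-2})|x|^2$. We use $\omega(|x|)\lesssim1+|x|^p$ and substitute $x=Ty$. With constants independent of $T$,
\[ \|fe^{Q_t}\|_{L^1}+\|\widehat fe^{Q_t}\|_{L^1}\lesssim T^d\int_{\R^d}e^{C_1T^p|y|^p-\frac12|y|^2}\,dy\lesssim e^{C_2T^m},\qquad m=\frac{2p}{2-p}, \]
because $C_1T^p|y|^p\le\frac14|y|^2+O(T^m)$ by Young's inequality. The Cauchy-Schwarz inequality and \eqref{eq:key} then give
\[ |F(z)|^2\le\sum_\alpha|H(f,\alpha)|^2T^{|\alpha|}\cdot\sum_\alpha\frac{|z^\alpha|^2}{\alpha!\,T^{|\alpha|}}\lesssim e^{2C_2T^m+|z|^2/T}. \]
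Choosing $T=\max\{1,|z|^{2/(m+1)}\}$, we obtain $|F(z)|\le Ce^{C|z|^\rho}$ with
\[ \rho=\frac{2m}{m+1}=\frac{4p}{p+2}\in(p,2). \]

Lemma \ref{l:strip} with $q=1+\rho/2$ yields $|F(z)|\lesssim e^{49L\kappa\lambda\omega(|z|)}$ on $\C^d$, where $\kappa$ depends only on $\omega$. Since $\omega(\sqrt d\,R)\le dL\omega(R)$, Cauchy's inequalities on the polydisc of polyradius $(R,\ldots,R)$ show that
\[ \frac{|H(f,\alpha)|}{\sqrt{\alpha!}}\lesssim R^{-|\alpha|}e^{49dL^2\kappa\lambda\omega(R)}, \]
uniformly in $R\ge1$. By \eqref{eq:young}, this is \eqref{eq:wcoeff} with $r=(49dL^2\kappa\lambda)^{-1}$.

\medskip
$(ii)$ Given $x,y\in\R^d$, put $R=1+3|x|+3|y|$, so that $\sqrt2\,|x+iy|\le R/2$. By \eqref{eq:wcoeff} and \eqref{eq:young}, uniformly in $x$ and $y$,
\[ \sum_\alpha\frac{|H(f,\alpha)|}{\sqrt{\alpha!}}\,\big|(\sqrt2\,(x+iy))^\alpha\big|\lesssim e^{\frac1r\omega(R)}\sum_\alpha2^{-|\alpha|}=2^de^{\frac1r\omega(R)} . \]
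We integrate this against $e^{-|y|^2}dy$. In view of \eqref{eq:laplace} and \eqref{eq:average}, the result is
\[ \sum_\alpha|H(f,\alpha)h_\alpha(x)|\lesssim e^{-\frac12|x|^2+\frac{49L}r\omega(|x|)} . \]
The left-hand side dominates both $|f(x)|$ and $|\widehat f(x)|$, which proves \eqref{eq:wdecay} with $\lambda=49L/r$. \qed

\end{document}
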